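\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Univariate families of five squares with constant second difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\maketitle

\begin{abstract}
B\"uchi's five squares problem asks whether five squares with second differences equal to 2 must be consecutive. The paper gives a positive answer for non-constant polynomial sequences over $\QQ$, over $\RR$, and over every field of characteristic 0 without a primitive eighth root of unity. The length five is optimal, and six squares suffice over the remaining fields. For any prescribed non-zero second difference, we also determine all curves that carry infinitely many integer quintuples. The proofs use Abel's theorem on elliptic curves at infinity and 2-adic properties of torsion points.
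\end{abstract}

\section{Introduction}

Sequences of squares with a constant second difference $2A\neq0$ are the solutions of the equations
\begin{equation}\label{eq:buchi}
x_{a+1}^2-2x_a^2+x_{a-1}^2=2A,
\end{equation}
where $a$ runs through consecutive integers. Equivalently, the squares are values of a quadratic polynomial:
\begin{equation}\label{eq:values}
x_a^2=f(a),\qquad f(z)=Az^2+Bz+C.
\end{equation}
A solution is called {\em trivial} if $B^2=4AC$. For $A=1$, the trivial solutions are the sequences of consecutive squares $(w+a)^2$. Non-trivial solutions of length four exist even in polynomials. Hensley's example (see \cite{Vidaux}) is
\begin{equation}\label{eq:hensley}
\begin{array}{ll}
2t^3+12t^2+19t+6,\qquad & 2t^3+14t^2+31t+23,\\
2t^3+16t^2+41t+32, & 2t^3+18t^2+49t+39.
\end{array}
\end{equation}
B\"uchi asked whether every integer solution of length five with $A=1$ is trivial. His motivation was Hilbert's tenth problem for diagonal quadratic forms; see \cite{PPV}.

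Solutions of length five form an affine part of a K3 surface. For $A=1$ this surface has a dense set of rational points \cite{ALT}. We address two questions about the curves on it:
\begin{quote}
Does B\"uchi's five squares problem have a positive answer in polynomial rings?

For a given second difference, which curves contain infinitely many integer solutions of length five?
\end{quote}
For polynomials in characteristic 0, the best published bound known to us is eight squares. It is due to Vojta \cite{Vojta}, and holds for all rational functions. Two recent preprints \cite{Xiao,Height} concern integer quintuples with $A=1$. Their relation to this paper is discussed in the Appendix, together with other earlier work.

Our results hold for every $A\neq0$, and are the following:
\begin{itemize}
\item Every non-constant solution of length five in $k[t]$ is trivial, provided that the field $k$ does not contain both $\sqrt{-1}$ and $\sqrt2$. Length six suffices for every $k$ of characteristic 0; see Theorem \ref{th:poly}.
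\item If $f$ takes polynomial square values at five {\em arbitrary} points and $\deg B<\deg C$, then the solution is trivial; see Theorem \ref{th:any}. Over $\QQ$, the degree condition can be dropped when four of the points are in arithmetic progression.
\item Non-constant solutions of length five in $\QQ(t)$ whose poles are two conjugate points are trivial; see Theorem \ref{th:conj}. This excludes families parametrized by Pell equations.
\item The only curves with infinitely many integer quintuples are the lines of trivial solutions; see Theorem \ref{th:int}. Hence the Lang--Vojta conjecture implies that each second difference admits only finitely many non-trivial integer quintuples.
\end{itemize}
Two cases are not settled here. Over fields that contain $\sqrt{-1}$ and $\sqrt2$, such as $\CC$, we show that the optimal length is five or six, and that one explicit pattern of leading coefficients decides between them. We also do not treat Laurent polynomials, which would be needed for points with coordinates in $\ZZ[1/M]$.

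Bounds for B\"uchi's problem over function fields are usually obtained by differentiating (\ref{eq:values}) and counting zeroes. We do not differentiate. Any four of the five functions $x_a$ map $\PP^1$ to a quadric surface, and the image meets a fixed elliptic curve only at the poles. Abel's theorem turns this into a relation in the group of that curve. The idea is familiar from the study of maximally tangent rational curves \cite{Takahashi,ChenZhu}. Here we have five such relations at once, and we solve them explicitly.

Throughout, $k$ is a field of characteristic 0 and $\bar k$ is its algebraic closure. We fix a valuation $v$ on $\bar k$ that extends the 2-adic valuation of $\QQ$.

\begin{definition}\rm
Let $N\subset k$ be a finite set with at least four elements, and let $A\in k^*$. A {\em family} on $N$ consists of rational functions $B,C,x_a\in k(t)$ that satisfy (\ref{eq:values}) for all $a\in N$, with $B,C$ not both constant.

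A {\em pole} of the family is a point $\nu\in\PP^1(\bar k)$ where some $x_a$ has a pole. Its {\em order} $d_\nu$ is the largest order of a pole of the $x_a$ there. The {\em degree} of the family is $d=\sum d_\nu>0$.

Let $\xi_a$ be the coefficient of order $-d_\nu$ in the Laurent series of $x_a$ at $\nu$. Since $A$ is constant, we have
\begin{equation}\label{eq:lead}
\xi_a^2=\beta a+\gamma,\qquad (\beta,\gamma)\neq(0,0),
\end{equation}
where $\beta,\gamma$ are the coefficients of order $-2d_\nu$ in $B,C$. The {\em limit root} at $\nu$ is $u=-\gamma/\beta\in\bar k\cup\{\infty\}$.
\end{definition}

The limit root is the value of $-C/B$ at $\nu$. At most one of the $\xi_a$ vanishes. A polynomial family has the single pole $t=\infty$, and its limit root is $\infty$ exactly when $\deg B<\deg C$.

\section{Families of four squares}

Fix an ordered subset $S=(p,q,r,s)$ of $N$, and put $w_j=\prod_{i\in S,\,i\neq j}(j-i)^{-1}$ for $j\in S$. By Lagrange interpolation, the sum $\sum w_jj^m$ equals $0$ for $m=0,1,2$, and equals $1$ for $m=3$. Therefore any family satisfies
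\begin{equation}\label{eq:two}
\sum_{j\in S}w_j\,x_j^2=0,\qquad \sum_{j\in S}w_j\,j\,x_j^2=A.
\end{equation}
In $\PP^3$ with coordinates $X_j$, consider the smooth quadric $Q$ and the smooth genus one curve $E\subset Q$ given by
\[
Q:\ \sum w_jX_j^2=0,\qquad\qquad E:\ \sum w_jX_j^2=\sum w_j\,j\,X_j^2=0.
\]
The points of $E$ are those for which $X_j^2$ is an affine function of $j$. In particular, each pole $\nu$ gives the point $P_\nu=(\xi_p:\xi_q:\xi_r:\xi_s)\in E$. We also have the point $O=(1:1:1:1)\in E$.

Let $W$ be the elliptic curve
\begin{equation}\label{eq:W}
y^2=x(x-e)(x-e'),\qquad e=(p-r)(q-s),\quad e'=(p-s)(q-r).
\end{equation}
Put $\kappa=(p-q)(p-r)(p-s)$, and define $\pi:E\to W$ by
\begin{equation}\label{eq:pi}
x=(p-r)(p-s)\,\frac{X_q^2}{X_p^2},\qquad y=\kappa\,\frac{X_qX_rX_s}{X_p^3}.
\end{equation}
The image does lie on $W$, because on $E$ we have
\[
x-e=(p-q)(p-r)\,\frac{X_s^2}{X_p^2},\qquad x-e'=(p-q)(p-s)\,\frac{X_r^2}{X_p^2}.
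\]
Changing the sign of one coordinate $X_j$ replaces $\pi$ by $-\pi$. We set $G=\pi(O)$.

Suppose that $P\in E$ has $X_j^2$ proportional to $j-u$. Then (\ref{eq:pi}) and the duplication formula (\ref{eq:dup}) give
\begin{equation}\label{eq:xu}
x(\pi(P))=(p-r)(p-s)\,\frac{u-q}{u-p},\qquad
x(2\pi(P))=\frac{J(u)^2}{4\prod_{j\in S}(u-j)},
\end{equation}
where
\[
J(u)=(p+q-r-s)\,u^2-2(pq-rs)\,u+pq(r+s)-rs(p+q).
\]
If $u=\infty$, then $\pi(P)=\pm G$, and the second formula becomes
\begin{equation}\label{eq:2G}
x(2G)=\tfrac14\,(p+q-r-s)^2.
\end{equation}

The next theorem is the form of Abel's theorem that we use. We write $\varphi:\PP^1\to Q$ for the map $(x_p:x_q:x_r:x_s)$.

\begin{theorem}\label{th:abel}
For any family of degree $d$ and any $S$, there is an integer $n$ with $|n|\le d$ such that
\begin{equation}\label{eq:abel}
2\sum_\nu d_\nu\,\pi(P_\nu)=2n\,G\qquad\mbox{in } W(\bar k).
\end{equation}
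If $|n|=d$, then the image of $\varphi$ is a line.
\end{theorem}
\proof Let $\Delta=\sum d_\nu\,\nu$. By the second equation in (\ref{eq:two}), the four functions $x_j$ have no common zero outside the poles. At a pole, at most one leading coefficient vanishes. Hence $\varphi^*\mathcal O(1)=\mathcal O(\Delta)$. The equation of $E$ in $Q$ pulls back to the constant $A$, regarded as a section of $\mathcal O(2\Delta)$. Therefore $\varphi^*E=2\Delta$. It follows that the cycle $Z=\varphi_*\PP^1$ has degree $d$, and cuts the divisor $2\sum d_\nu P_\nu$ on $E$.

Consider the line $L_1$ given parametrically by $X_j=\lambda+\mu j$. It lies on $Q$, and $\sum w_jjX_j^2=\mu^2$ on it. Thus $L_1$ cuts the divisor $2O$ on $E$. Let $L_2$ and $O'$ be obtained from $L_1$ and $O$ by changing the sign of $X_p$. Then $L_2$ cuts $2O'$. The two lines are distinct, and they meet at a point with $X_p=0$. So they belong to different rulings of $Q$.

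Consequently $Z$ is linearly equivalent to $m_1L_1+m_2L_2$, where $m_1,m_2\ge0$ are the degrees of the two projections of $\varphi$, and $m_1+m_2=d$. Restriction to $E$ gives
\[
2\sum d_\nu P_\nu\ \sim\ 2m_1\,O+2m_2\,O'.
\]
We apply $\pi$ and add the points in $W$. Since $\pi(O')=-G$, we get (\ref{eq:abel}) with $n=m_1-m_2$. If $|n|=d$, then one projection of $\varphi$ is constant, and the image is a line. \qed\\

The extreme case $|n|=d$ can be described directly.

\begin{theorem}\label{th:line}
Suppose that $N=S\cup\{a\}$ has five elements, that the family has at most two poles, and that the image of $\varphi$ is a line $L$. Then either the family is trivial, or it has two poles and the limit root equals $a$ at both.
\end{theorem}
\proof On $Q$, the values $X_j^2$ are interpolated by a polynomial
\[
F(z)=\hat Az^2+\hat Bz+\hat C,
\]
whose coefficients are quadratic forms in the $X_j$. Here $\hat A=\sum w_jjX_j^2$, and substitution of the $x_j$ turns $F$ into $f$. We restrict $F(z)$ to $L$ and regard it as a binary quadratic form. Its discriminant $\delta(z)$ is a polynomial of degree at most 4. It vanishes at the four points of $S$, since $F(j)=X_j^2$. The coefficient of $z^4$ in $\delta$ is the discriminant of $\hat A|_L$. The form $\hat A|_L$ is non-zero, because $E$ contains no line.

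Suppose first that $L$ is tangent to $E$. Then $\delta=0$. Choose coordinates $y_1,y_2$ on $L$ with $\hat A=y_1^2$, so that
\[
F(z)=g(z)\,y_1^2+2\,l(z)\,y_1y_2+l'(z)\,y_2^2,
\]
where $g$ is a monic quadratic and $l,l'$ have degree at most 1. The identity $l^2=g\,l'$ forces $l'$ to be constant. If $l'=0$, then $l=0$ and all $X_j$ are proportional to $y_1$ on $L$, which is impossible. Hence $F(z)=(l(z)y_1+l'y_2)^2/l'$, and the family is trivial.

Now suppose that $L$ meets $E$ in two distinct points. Since $\varphi$ maps onto $L$, the family has two poles. After a change of the parameter over $\bar k$, they are $t=0$ and $t=\infty$. Choose coordinates with $\hat A=y_1y_2$. The pull-backs of $y_1,y_2$ are Laurent polynomials with constant product, so they are constant multiples of $t^m,t^{-m}$ for some $m\neq0$. The polynomial $\delta$ has degree 4, so $\delta(a)\neq0$. Therefore
\[
x_a^2=c_1t^{2m}+c_0+c_{-1}t^{-2m},\qquad c_0^2\neq4c_1c_{-1}.
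\]
Unless $c_1=c_{-1}=0$, the right-hand side has a simple zero in $\bar k^*$ and cannot be a square. So $x_a$ is constant, and $\xi_a=0$ at both poles. By (\ref{eq:lead}), both limit roots equal $a$. \qed

\section{Polynomial families}

A polynomial family gives one point $P\in E$ for each $S$, and relation (\ref{eq:abel}) reads
\begin{equation}\label{eq:abel1}
2d\,\pi(P)=2n\,G.
\end{equation}
First we allow any five points, and handle the limit root $\infty$.

\begin{theorem}\label{th:any}
Let $N$ be any set of five elements of $k$. A polynomial family on $N$ with $\deg B<\deg C$ is trivial.
\end{theorem}
\proof An affine substitution in $z$ preserves both the hypothesis and the conclusion. We may therefore assume that all elements of $N$ are $v$-integral, and that two of them differ by a unit. Then the five sums of four elements of $N$ are not all congruent modulo the maximal ideal. So there is a subset $S$ for which $p+q+r+s$ is a unit.

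The residue characteristic is 2, hence $p+q-r-s$ is a unit as well. By (\ref{eq:2G}) we have $v(x(2G))<0$, and Lemma \ref{lm:tors} shows that $G$ has infinite order. The limit root is $\infty$, so $\pi(P)=\pm G$. Now (\ref{eq:abel1}) gives $|n|=d$. The image of $\varphi$ is a line, and the family is trivial by Theorem \ref{th:line}. \qed

\begin{corollary}\label{co:fermat}
Let $N$ be a set of five rational numbers, four of which are in arithmetic progression. Then every family on $N$ in $\QQ[t]$ is trivial.
\end{corollary}
\proof By (\ref{eq:lead}), four of the numbers $\xi_a^2$ are rational squares in arithmetic progression. By the theorem of Fermat and Euler, such a progression is constant. Hence $\beta=0$, and Theorem \ref{th:any} applies. \qed\\

From now on we take $N=\{-2,-1,0,1,2\}$. The substitution $z\mapsto-z$ preserves $N$ and changes $u$ to $-u$. Up to this symmetry, there are three subsets $S$. Formulas (\ref{eq:W}) and (\ref{eq:xu}) give the following data for them:
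\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|l|c}
(p,q,r,s) & W & x(2\pi(P))\\ \hline
S_0=(1,-1,2,-2) & y^2=x(x+1)(x+9) & \dfrac{9u^2}{(u^2-1)(u^2-4)}\\
S_1=(1,-2,0,-1) & y^2=x(x+1)(x+4) & \dfrac{(2u+1)^2}{(u-1)u(u+1)(u+2)}\\
S_2=(2,-2,0,-1) & y^2=x(x+2)(x+6) & \dfrac{(u^2+8u+4)^2}{4u(u+1)(u^2-4)}
\end{array}
\end{equation}
For $S_0$ and $S_1$ we have $2G=(0,0)$, so $G$ is a torsion point. For $S_2$ we have $G=(6,24)$ and $x(2G)=1/4$, so $G$ has infinite order.

\begin{lemma}\label{lm:S0}
Suppose that $u\notin N\cup\{\infty\}$, and that $\pi(P)$ is a torsion point for $S=S_0$. Then $v(u)>0$ and $u\notin\QQ$.
\end{lemma}
\proof The number $X=x(2\pi(P))$ is finite and non-zero. By (\ref{eq:dup}), $9/X$ is the abscissa of a torsion point as well. Lemma \ref{lm:tors} shows that $X$ is a unit. If $X+1$ were a unit, then $X+9$ and $X^2-9$ would be units, and
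\[
x(4\pi(P))=\frac{(X^2-9)^2}{4X(X+1)(X+9)}
\]
would have negative valuation. This contradicts Lemma \ref{lm:tors}. Hence
\[
X+1=\frac{(u^2+2)^2}{(u^2-1)(u^2-4)}
\]
lies in the maximal ideal.

If $v(u)<0$, this fraction is a unit. If $v(u)=0$, its valuation is $-v(u^2-1)\le0$. So $v(u)>0$. If $u$ were rational, the numerator would have valuation exactly $2v(2)$, and the denominator at least $2v(2)$. This is impossible too. \qed

\begin{theorem}\label{th:poly}
Let $k$ be a field of characteristic $0$, and let $A\in k^*$.
\begin{itemize}
\item A non-trivial polynomial family on $\{-2,-1,0,1,2\}$ has the limit root $u=0$.
\item If $k$ does not contain both $\sqrt{-1}$ and $\sqrt2$, then every polynomial family on five consecutive integers is trivial.
\item For any $k$, every polynomial family on six consecutive integers is trivial.
\end{itemize}
\end{theorem}
\proof Consider a non-trivial polynomial family on $\{-2,\dots,2\}$. By Theorem \ref{th:any} we have $u\neq\infty$. Relation (\ref{eq:abel1}) shows that $\pi(P)$ is a torsion point for both $S_0$ and $S_1$. We exclude all values $u\neq0$ in three steps.
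\begin{itemize}
\item $u\notin N$. Lemma \ref{lm:S0} gives $v(u)>0$. For $S_1$, the abscissa $x(2\pi(P))$ in (\ref{eq:table}) then has valuation $-v(u)-v(u+2)<0$. This contradicts Lemma \ref{lm:tors}.
\item $u=\pm2$. By symmetry we may take $u=2$. For $S_1$ we get $x(2\pi(P))=25/24$, which is the same contradiction.
\item $u=\pm1$. We may take $u=1$. For $S_2$, formula (\ref{eq:xu}) gives
\[
\pi(P)=(-18,\pm24\sqrt{-6}).
\]
Thus (\ref{eq:abel1}) is a relation in $W(\QQ(\sqrt{-6}))$. Conjugation fixes $G$ and changes the sign of $\pi(P)$. Hence $4d\,\pi(P)=0$. But $x(2\pi(P))=-169/24$, so $\pi(P)$ has infinite order.
\end{itemize}
This proves the first statement.

If $u=0$, then $\xi_a^2=\beta a$ with $\beta\neq0$. The quotients $\xi_{-1}/\xi_1$ and $\xi_2/\xi_1$ are square roots of $-1$ and $2$ in $k$. After a shift of $z$, this gives the second statement.

Finally, a non-trivial polynomial family on $\{-2,\dots,3\}$ restricts to non-trivial families on the first five and on the last five points. Its limit root would have to equal both $0$ and $1$. \qed\\

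Example (\ref{eq:hensley}) shows that five cannot be replaced by four. If $A$ is not a square in $k$, there are no trivial families, and the last two statements say that there are no families at all.

The value $u=0$ is not excluded by this method. At that value, $\pi(P)$ is a torsion point for each of the five subsets $S$, so (\ref{eq:abel1}) can hold with $n=0$. We do not know whether a polynomial family with $u=0$ exists over $\CC$.

\section{Families with conjugate poles}

With two poles, non-trivial families of length five do exist over $\RR$. The polynomial $f(z)=z^2+3z\cos2\theta+2$ takes the values
\begin{equation}\label{eq:trig}
12\sin^2\theta,\quad 6\sin^2\theta,\quad 2,\quad 6\cos^2\theta,\quad 12\cos^2\theta
\end{equation}
at $z=-2,\dots,2$. In the parameter $t=\tan(\theta/2)$, this is a family with the poles $t=\pm\sqrt{-1}$. Its limit roots are $0$, as in the second alternative of Theorem \ref{th:line}. Over $\QQ$ there are no such examples.

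The elliptic curves in (\ref{eq:table}) appear, up to isogeny, in the work of Gonz\'alez-Jim\'enez and Xarles \cite{GJX,Xarles} on five squares in arithmetic progression over quadratic fields. The analysis of signs at the end of the following proof is of the same kind as theirs.

\begin{theorem}\label{th:conj}
Let $A\in\QQ^*$. Suppose that the poles of a family on $\{-2,\dots,2\}$ in $\QQ(t)$ are two conjugate points of a quadratic field $K$. Then the family is trivial.
\end{theorem}
\proof Suppose that the family is non-trivial. Both poles have the order $d/2$. Let $\xi_a\in K$ and $u$ be the leading coefficients and the limit root at one of them.

First we note that $u\notin N$. Indeed, the quotients $(a-u)/(a'-u)$ are squares in $K$. For $u=0$ or $u=\pm1$ this would put $\sqrt{-1}$ and $\sqrt2$ into $K$. For $u=\pm2$ it would put $\sqrt2$ and $\sqrt3$ into $K$. Theorems \ref{th:abel} and \ref{th:line} now show that $|n|<d$ for every $S$.

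For each $S$, the poles give conjugate points $P,\bar P\in E$. Put
\[
R=\pi(P)+\pi(\bar P)\in W(\QQ).
\]
Relation (\ref{eq:abel}) reads
\begin{equation}\label{eq:abel2}
d\,R=2n\,G.
\end{equation}

We claim that $R\in2W(\QQ)$. Take $O$ as the origin of $E$, so that $\pi-G$ is a homomorphism. The three non-trivial projective transformations that change two signs act on $E$ without fixed points, because no point of $E$ has two zero coordinates. They are therefore the translations by the points of order 2. They leave $\pi$ invariant. Hence $\pi(P)=\lambda(2P)+G$ for a homomorphism $\lambda:E\to W$ defined over $\QQ$. It follows that $R=2R'$, where $R'=\lambda(P+\bar P)+G\in W(\QQ)$.

Now take $S=S_2$. By (\ref{eq:abel2}) and Lemma \ref{lm:sat}, we have $R'=mG+T$ with $m\in\ZZ$ and $2T=0$. Then $md=n$. Since $|n|<d$, we get $m=0$ and $R=0$. By symmetry the same holds for $-S_2$. Thus
\begin{equation}\label{eq:minus}
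\pi(\bar P)=-\pi(P)\qquad\mbox{for } S=S_2\mbox{ and } S=-S_2.
\end{equation}

In particular, $x(\pi(P))$ is invariant under conjugation, so $u\in\QQ\cup\{\infty\}$ by (\ref{eq:xu}). If $u=\infty$, then $\bar P=P$ and $R=\pm2G\neq0$ for $S_2$. Hence $u$ is a rational number outside $N$.

We scale the leading coefficients so that $\xi_1=1$. Then all $\xi_a^2$ are non-zero rational numbers, and conjugation acts by $\xi_a\mapsto\varepsilon_a\xi_a$, with $\varepsilon_a=\pm1$ and $\varepsilon_1=1$. By (\ref{eq:pi}), we have
\[
\pi(\bar P)=\Big(\prod_{j\in S}\varepsilon_j\Big)\,\pi(P)
\]
for every $S$. The ordinate of $\pi(P)$ is finite and non-zero. So (\ref{eq:minus}) gives
\[
\varepsilon_{-1}=\varepsilon_1=1,\qquad \varepsilon_{-2}\,\varepsilon_0\,\varepsilon_2=-1.
\]
There are two cases.
\begin{itemize}
\item $\varepsilon_{-2}\neq\varepsilon_2$. Then $\varepsilon_0=1$, and four consecutive $\xi_a$ are rational. Their squares form a non-constant arithmetic progression, contrary to the theorem of Fermat and Euler.
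\item $\varepsilon_{-2}=\varepsilon_2$. Then $\pi(\bar P)=\pi(P)$ for $S=S_0$. Relation (\ref{eq:abel2}) shows that $\pi(P)$ is a torsion point. This contradicts Lemma \ref{lm:S0}, because $u$ is rational.
\end{itemize}
Both cases are impossible, so the family is trivial. \qed

\section{Application: Integer sequences}

For $A\in\QQ^*$, let $V_A$ be the surface in affine 5-space defined by the three equations (\ref{eq:buchi}) with $a=-1,0,1$. Its trivial solutions lie on the 32 lines
\begin{equation}\label{eq:lines}
x_a=\pm\sqrt A\,(w+a),
\end{equation}
with independent signs and the parameter $w$.

We use Siegel's theorem in the following form \cite{Serre}. If a geometrically irreducible affine curve over $\QQ$ has infinitely many integer points, then its smooth projective model has genus 0 and at most two geometric points at infinity.

\begin{theorem}\label{th:int}
If an irreducible curve on $V_A$ contains infinitely many integer points, then $A$ is a square in $\QQ$ and the curve is one of the lines $(\ref{eq:lines})$.
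\end{theorem}
\proof The curve is the Zariski closure of its integer points, so it is defined over $\QQ$. By Siegel's theorem it has genus 0. It has smooth rational points, so it is parametrized by a family in $\QQ(t)$. This family has at most two poles.

If there is one pole, it is rational, and we move it to $t=\infty$. The family is then trivial by Corollary \ref{co:fermat}. If there are two conjugate poles, it is trivial by Theorem \ref{th:conj}.

Suppose that there are two rational poles. We move them to $t=0$ and $t=\infty$. Then $t$ and $1/t$ are integral over the coordinate ring $\QQ[x_{-2},\dots,x_2]$ of the curve. So there is a positive integer $M$ such that $Mt$ and $M/t$ are integral over $\ZZ[x_{-2},\dots,x_2]$. At a smooth integer point, both numbers are rational integers. This leaves finitely many values of $t$, a contradiction.

Thus $B^2=4AC$, and $x_a^2=A\,(a+B/2A)^2$. This gives both conclusions. \qed\\

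The closure of $V_A$ in $\PP^5$ is a smooth intersection of three quadrics, so its canonical class is zero. The hyperplane section at infinity is smooth and ample. Hence $V_A$ is of logarithmic general type. The Lang--Vojta conjecture states that integer points on such a surface are not Zariski dense. In that case, all but finitely many of them lie on curves covered by Theorem \ref{th:int}.

\begin{corollary}
Assume the Lang--Vojta conjecture for $V_A$. Then there are only finitely many non-trivial sequences of five integer squares with the second difference $2A$.
\end{corollary}

\section{Appendix}

This section collects the facts about elliptic curves used above, and compares our results with the literature.

On a curve $y^2=x(x-e)(x-e')$, a point $R=(x,y)$ with $y\neq0$ satisfies
\begin{equation}\label{eq:dup}
x(2R)=\frac{(x^2-ee')^2}{4x(x-e)(x-e')}=\left(\frac{x^2-ee'}{2y}\right)^2,\qquad
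x\big(R+(0,0)\big)=\frac{ee'}{x}.
\end{equation}
The last formula holds whenever $x\neq0$. The following lemma is standard.

\begin{lemma}\label{lm:tors}
If $e,e'$ are $v$-integral, then a point $R\neq0$ with $v(x(R))<0$ has infinite order.
\end{lemma}
\proof By (\ref{eq:dup}) we have $v(x(2R))=v(x(R))-2v(2)$. So the points $2^mR$ have abscissas of distinct valuations. \qed\\

The Mordell--Weil group of the next curve is known; see \cite{Xarles}. We include a proof of the part that we need.

\begin{lemma}\label{lm:sat}
Let $W$ be the curve $y^2=x(x+2)(x+6)$, and let $G=(6,24)$. If a non-zero multiple of $R\in W(\QQ)$ lies in $\ZZ G$, then $R\in\ZZ G+W[2]$.
\end{lemma}
\proof Call a non-zero rational point {\em integral} if its abscissa is an integer. We use three facts from \cite{ST}. The group $W(\QQ)$ is finitely generated. Its non-zero torsion points are integral. A point with an integral multiple is itself integral, because the points whose abscissa has a given prime in the denominator form, together with $0$, a subgroup.

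Suppose that $R\notin W[2]$, and that both $R$ and $R+(0,0)$ are integral. By (\ref{eq:dup}), $x(R)$ divides 12. Among the divisors of 12, the cubic $x(x+2)(x+6)$ is a non-zero square only at $6,2,-3,-4$. These are the abscissas of the points $\pm G+W[2]$, so $R$ is one of those points. Since $G$ has infinite order, it follows in particular that the torsion subgroup of $W(\QQ)$ is $W[2]$.

The points considered in the lemma thus form a group $\ZZ R_0+W[2]$. Write $G=mR_0+T$ with $T\in W[2]$. If $m$ is even, then $G+T\in2W(\QQ)$. By (\ref{eq:dup}), one of the numbers $6,2,-3,-4$ would be a rational square. So $m$ is odd. Put $R_1=R_0+T$. Then
\[
mR_1=G,\qquad m\big(R_1+(0,0)\big)=G+(0,0).
\]
Hence $R_1$ and $R_1+(0,0)$ are integral. Therefore $R_1\in\pm G+W[2]$ and $m=\pm1$. \qed\\

We turn to earlier work. Vojta \cite{Vojta} found all curves of genus at most 1 on the projective surfaces of eight or more squares. He deduced the bound eight for rational functions, and a conditional answer to B\"uchi's problem over number fields. Pheidas and Vidaux \cite{PV} gave an elementary treatment of polynomial rings, with a larger bound. Vidaux \cite{Vidaux} constructed many polynomial families of length four. Artebani, Laface and Testa \cite{ALT} computed the Picard lattice of the surface of five squares. Other second differences were studied by Browkin and Brzezi\'nski \cite{BB}. Garcia-Fritz \cite{GF} bounded the length of such sequences under the Bombieri--Lang conjecture.

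For integer quintuples with $A=1$, Xiao \cite{Xiao} has announced that all are trivial. The preprint \cite{Height} announces an explicit bound for the height of the non-trivial ones. Either statement would imply Theorem \ref{th:int} for $A=1$, and the polynomial result for $\ZZ[t]$ with $A=1$. We claim no priority for those two cases, and we use neither statement. As stated, they do not cover other second differences or other sets $N$. Nor do they cover $\QQ[t]$ directly, since clearing denominators changes $A$. The preprint \cite{Height} also refers to a result with five inputs that does not extend to general rational functions. We have not seen its precise statement, and it may overlap with Theorem \ref{th:poly}.

\begin{thebibliography}{99}

\bibitem{ALT} M.~Artebani, A.~Laface and D.~Testa, On B\"uchi's K3 surface, {\em Math. Z.} {\bf 278} (2014); arXiv:1212.1426.

\bibitem{BB} J.~Browkin and J.~Brzezi\'nski, On sequences of squares with constant second differences, {\em Canad. Math. Bull.} {\bf 49} (2006), 481--491.

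\bibitem{ChenZhu} X.~Chen and Y.~Zhu, $\mathbf A^1$ curves on log K3 surfaces, {\em Adv. Math.} {\bf 313} (2017).

\bibitem{GF} N.~Garcia-Fritz, Quadratic sequences of powers and Mohanty's conjecture, arXiv:1610.05340.

\bibitem{GJX} E.~Gonz\'alez-Jim\'enez and X.~Xarles, Five squares in arithmetic progression over quadratic fields, {\em Rev. Mat. Iberoam.} {\bf 29} (2013); arXiv:0909.1663.

\bibitem{Height} An explicit height bound for integer B\"uchi quintuples, preprint (2026), arXiv:2612.33538.

\bibitem{PPV} H.~Pasten, T.~Pheidas and X.~Vidaux, A survey on B\"uchi's problem: new presentations and open problems, {\em Zap. Nauchn. Sem. POMI} {\bf 377} (2010), 111--140.

\bibitem{PV} T.~Pheidas and X.~Vidaux, The analogue of B\"uchi's problem for rational functions, {\em J. London Math. Soc.} {\bf 74} (2006).

\bibitem{Serre} J.-P.~Serre, {\em Lectures on the Mordell--Weil theorem}, Vieweg, 1997.

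\bibitem{ST} J.~H.~Silverman and J.~Tate, {\em Rational points on elliptic curves}, Springer, 1992.

\bibitem{Takahashi} N.~Takahashi, Curves in the complement of a smooth plane cubic whose normalizations are $\mathbf A^1$, preprint (1996).

\bibitem{Vidaux} X.~Vidaux, Polynomial parametrizations of length 4 B\"uchi sequences, {\em Acta Arith.} {\bf 150} (2011); arXiv:1008.2994.

\bibitem{Vojta} P.~Vojta, Diagonal quadratic forms and Hilbert's tenth problem, {\em Contemp. Math.} {\bf 270} (2000), 261--274.

\bibitem{Xarles} X.~Xarles, Squares in arithmetic progression over number fields, {\em J. Number Theory} {\bf 132} (2012), 379--389.

\bibitem{Xiao} S.~Y.~Xiao, Hilbert's tenth problem for systems of diagonal quadratic forms, and B\"uchi's problem, preprint (2024), arXiv:2412.16740.

\end{thebibliography}

\end{document}
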